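\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem*{teorC}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bF}{\mathbf F}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
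\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\bfseries\Large Isomorphism types of the moduli spaces\\[3pt]
of coherent systems on elliptic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize {\sc Abstract.}
We classify up to isomorphism the moduli spaces $G(\alpha;r,d,k)$ of
$\alpha$-stable coherent systems on elliptic curves, for every value of
$\alpha$ and with no coprimality assumption. The Fourier-Mukai transform
identifies them with moduli spaces of parabolic bundles with one marked point.
It follows that the transforms $\Phi_a$ of Hern\'andez Ruip\'erez and Tejero
Prieto preserve stability in the whole range of the parameter. Conversely, we
prove that two moduli spaces are isomorphic only if they are related by these
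transforms and by two explicit involutions. We also show that the birational
type depends only on the curve, the dimension and $\gcd(r,d,k)$, and that it is
that of the product of the curve with a projective space when
$\gcd(r,d,k)\le3$.
\end{quote}

\section{Introduction}

Let $X$ be an elliptic curve, and let $G(\alpha;r,d,k)$ be the moduli space of
$\alpha$-stable coherent systems $(E,V)$ on $X$, where $E$ has rank $r$ and
degree $d$ and $V\subset H^0(E)$ has dimension $k$. Lange and Newstead
\cite{LN1} showed that, for $0<k<d$, this space is non-empty exactly when
$\alpha>0$ and $(r-k)\alpha<d$, and that it is then smooth and irreducible of
dimension $k(d-k)+1$. For other values of $k$ it has dimension at most one.

Hern\'andez Ruip\'erez and Tejero Prieto \cite{HT} introduced Fourier-Mukai
transforms $\Phi_a$, $a\ge1$, which act on coherent systems. They proved that
these induce isomorphisms $G_0(r,d,k)\cong G_0(r+ad,d,k)$ and, if $k<r$,
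$G_L(r,d,k)\cong G_L(r+ad,d,k)$, where $G_0$ and $G_L$ are the moduli spaces
for the first and the last interval of values of $\alpha$. Lange and Newstead
extended this to the intermediate intervals for the type $(2,d,1)$
\cite[Theorem 7.1]{LN2}. In the opposite direction, they showed that
$G_0(r,d,k)\not\cong G_0(r',d,k)$ if $k\in\{1,d-1\}$, both ranks are prime to
$d$, and $r\not\equiv r'\pmod d$ \cite[Proposition 3.6]{LN2}. See
\cite[\S7]{Ne} for a survey.

Here we determine exactly when two of these moduli spaces are isomorphic. The
answer is best expressed in terms of the \emph{weight}
\begin{equation}\label{weight}
\sigma=\frac{\alpha r}{d+\alpha k},
\end{equation}
an increasing function of $\alpha$ which lies in $(0,1)$ when $\alpha>0$ and
$(r-k)\alpha<d$. Our first result extends the theorem of \cite{HT} to all types
and all values of the parameter.

\begin{teorA}
Let $r,d,k,a$ be positive integers and let $\alpha>0$ satisfy $(r-k)\alpha<d$.
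Then $\Phi_a$ induces an isomorphism
\[
\Phi_a^0\colon G(\alpha;r,d,k)\longrightarrow G(\alpha_a;r+ad,d,k),\qquad
\alpha_a=\frac{\alpha r}{r+a(d+\alpha k)} .
\]
The two sides have the same weight.
\end{teorA}

A number in $(0,1)$ is called \emph{critical} for $(r,d,k)$ if it has the form
\begin{equation}\label{crit}
\frac{r_1d-rd_1}{k_1d-kd_1},\qquad 0<d_1<d,\quad 0\le k_1\le k,\quad
0\le d_1-k_1\le d-k,
\end{equation}
with $r_1,d_1,k_1$ integers. The critical weights form a finite set, which
depends on $r$ only modulo $d$. Two weights are \emph{equivalent} if they are
equal or if the closed interval between them contains no critical weight. The
main result is the following.

\begin{teorB}
Let $G=G(\alpha;r,d,k)$ and $G'=G(\alpha';r',d',k')$ be non-empty moduli spaces
on elliptic curves $X$ and $X'$, with $0<k<d$ and $0<k'<d'$, and let
$\sigma,\sigma'$ be their weights. The varieties $G$ and $G'$ are isomorphic if
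and only if $X\cong X'$, $d=d'$, and one of the triples
\begin{equation}\label{four}
(r,k,\sigma),\quad(-r,d-k,\sigma),\quad(r-k,d-k,1-\sigma),\quad(k-r,k,1-\sigma)
\end{equation}
has its first entry congruent to $r'$ modulo $d$, its second entry equal to
$k'$, and its third entry equivalent to $\sigma'$ for the type $(r',d,k')$.
\end{teorB}

Critical weights are allowed, and so are types with $\gcd(r,d,k)>1$. In these
cases the varieties need not be projective.

The method is as follows. Mukai's transform $\hat E$ of $E$ has fibre $H^0(E)$
at the origin, so $V$ is a parabolic structure on $\hat E$. We show that
$\alpha$-stability is exactly parabolic stability with weight $\sigma$. Then
$\Phi_a$ becomes a twist by a line bundle, and the triples \eqref{four} come
from duality and a Hecke modification. For the converse we recover the
invariants from the abstract variety. The action of the Jacobian gives $X$ and
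$d$. The effective cone of a fibre of the determinant singles out a torus
quotient of a Grassmannian, and the action of the torsion of the Jacobian on
this quotient gives $r$ modulo $d$. The ample cone gives $\sigma$ up to
equivalence.

As an application we study birational types. By \cite{HT} these depend on $r$
only modulo $d$. By \cite[\S8]{LN2}, the moduli space is birational to
$X\times\PP^{k(d-k)}$ if $\gcd(r,d)=1$, or $\gcd(r,d)=2$ and $k=1$, or
$\gcd(r-k,d)=1$ and $k<r$. Let $\Gamma_m\subset GL_m$ be the group of monomial
matrices. It acts on $X^m$ by permutations and on the space $\Mat_m$ of
$m\times m$ matrices by conjugation. Let $Y_m$ be a variety with function field
$\C(X^m\times\Mat_m)^{\Gamma_m}$.

\begin{teorC}
Let $0<k<d$ and $m=\gcd(r,d,k)$. Every non-empty $G(\alpha;r,d,k)$ is
birational to $Y_m\times\PP^{k(d-k)-m^2}$. If $m\le3$, it is birational to
$X\times\PP^{k(d-k)}$, and the moduli spaces with fixed determinant are
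rational.
\end{teorC}

We do not decide whether $Y_m$ is birational to $X\times\PP^{m^2}$ for $m\ge4$;
see Remark \ref{open}.

Several ideas used here have precedents. The link between derived categories of
coherent systems and of square root stacks appears in Alexeev and Kuznetsov
\cite[\S3]{AK}, and Bridgeland stability for coherent systems is studied in
\cite{FN}. For $k=1$ and coprime invariants, Polishchuk \cite{Po} used
Fourier-Mukai transforms and duality to relate moduli spaces of pairs.
Isomorphisms between moduli spaces of parabolic bundles with full flags on
curves of large genus were classified, in terms of the same elementary
operations, by Alfaya and G\'omez \cite{AG}. Torelli theorems for certain
parabolic moduli spaces on elliptic curves are in \cite{FJ,AKL}. Theorem C is
modelled on the theorem of King and Schofield \cite{KS}, and its proof uses
Hecke modifications in the spirit of Boden and Yokogawa \cite{BY}.

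Section \ref{s:fm} collects what we need about bundles on $X$. Section
\ref{s:par} introduces the parabolic bundles and determines how their stability
varies. Theorems A, B and C are proved in Sections \ref{s:stab}, \ref{s:iso}
and \ref{s:bir}, respectively. All varieties are defined over $\C$.

\section{Fourier-Mukai transforms on elliptic curves}\label{s:fm}

Fix an origin $o\in X$. We write $J=\Pic^0(X)$, $J[n]$ for its $n$-torsion, and
$F_o$ for the fibre of a bundle $F$ at $o$. The following facts are due to
Atiyah and Tu \cite{At,Tu}.

Every bundle on $X$ is a direct sum of semistable bundles. A semistable bundle
$E$ has $h^0(E)=0$ if $\deg E<0$, and $h^0(E)\le\rk E$ if $\deg E=0$. Stable
bundles of given rank and degree exist exactly when these are coprime. They are
then classified by their determinant, any two of them differ by a twist by an
element of $J$, and there is a universal bundle. If $h=\gcd(r,d)$, the general
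bundle of rank $d$ and degree $-r$ is
\begin{equation}\label{general}
F=A_1\oplus\dots\oplus A_h,
\end{equation}
where the $A_i$ are pairwise non-isomorphic stable bundles of rank $d/h$ and
degree $-r/h$. The moduli space of semistable bundles of this rank and degree
with fixed determinant is $\PP^{h-1}$.

Let $\cC_+$ (respectively $\cC_-$) be the category of bundles all of whose
indecomposable summands have positive (respectively negative) degree. A
quotient bundle of an object of $\cC_+$ is in $\cC_+$, and a subbundle of an
object of $\cC_-$ is in $\cC_-$. Mukai's autoequivalence $\cS$ of the derived
category of $X$ \cite{Mu} restricts to an equivalence
\[
\cC_+\longrightarrow\cC_-,\qquad E\longmapsto\hat E,
\]
such that
\[
\rk\hat E=\deg E,\qquad\deg\hat E=-\rk E,\qquad\hat E_o=H^0(E)
\]
(see \cite[\S2]{HT}). This equivalence and its inverse preserve short exact
sequences and commute with base change in families. We put
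\begin{equation}\label{phia}
\Phi_a=\cS^{-1}\circ\bigl(-\otimes\cO_X(-a\cdot o)\bigr)\circ\cS .
\end{equation}
Since $\cS(\cO_X)=\cO_o[-1]$, the functor $\Phi_a$ fixes $\cO_X$. It acts on
rank and degree by $(r,d)\mapsto(r+ad,d)$. Hence it is the transform of
\cite[\S3.2]{HT}, which is characterized by these properties up to an
automorphism of $X$.

Let $A$ be a stable bundle of rank $n$. For each $L\in J[n]$ choose an
isomorphism $\psi_L\colon A\otimes L\to A$ and a trivialization of $L_o$. Then
$\psi_L$ induces an automorphism of $A_o$, well defined up to a scalar. The
commutator of $\psi_L$ and $\psi_M$ is a scalar $e_A(L,M)$, independent of the
choices. Taking inverse transposes shows that $e_{A^\vee}=e_A^{-1}$.

\begin{lemma}\label{comm}
If $L\neq\cO_X$, then $\psi_L$ has trace zero on $A_o$. Two stable bundles
$A,A'$ of rank $n$ have $e_A=e_{A'}$ if and only if
$\deg A\equiv\deg A'\pmod n$.
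\end{lemma}

\begin{proof}
Regard $\psi_L$ as a map $L\to\sEnd A$. Its trace is a map $L\to\cO_X$, which
is zero if $L\ne\cO_X$. If the degrees are congruent, then $A'$ is a twist of
$A$, and $e_A=e_{A'}$.

Conversely, the $\psi_L$ give an isomorphism
$\bigoplus_{L\in J[n]}L\cong\sEnd A$ \cite{At}. Normalizing products of line
bundles by the trivializations at $o$, we have
$\psi_L\psi_M=z(L,M)\psi_{L\otimes M}$, where $z$ is a $2$-cocycle with values
in $\C^*$ and $z(L,M)/z(M,L)=e_A(L,M)$. A symmetric cocycle is a coboundary.
So $e_A$ determines the algebra $\sEnd A$, and therefore determines $A$ up to a
twist by a line bundle.
\end{proof}

\section{Coherent systems and parabolic bundles}\label{s:par}

\subsection{Definitions}

A coherent system $(E,V)$ of type $(r,d,k)$ has $\alpha$-slope
$\mu_\alpha=(d+\alpha k)/r$. It is $\alpha$-stable if, for every subbundle
$0\ne E'\ne E$, the subsystem $(E',V\cap H^0(E'))$ has smaller $\alpha$-slope.

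By a \emph{parabolic bundle of type} $v=(r,d,k)$ we mean a pair $\bF=(F,V)$,
where $F$ is a bundle of rank $d$ and degree $-r$, and $V\subset F_o$ is a
subspace of dimension $k$. Here $r$ is any integer, and we always write
$l=d-k$. For $\sigma\in(0,1)$ put $\mu_\sigma(\bF)=(-r+\sigma k)/d$.

A subbundle $0\ne F_1\ne F$ defines a subobject $\bF_1=(F_1,V\cap F_{1,o})$ and
a quotient $\bF_2=(F/F_1,V_2)$, where $V_2$ is the image of $V$. Let
$v_i=(r_i,d_i,k_i)$ be their types, and $l_i=d_i-k_i$. We set
\begin{gather*}
w_0=r_1d_2-r_2d_1=\deg(F_1^\vee\otimes F_2),\qquad
w_1=w_0-(k_1l_2-k_2l_1),\\
w_\sigma=(1-\sigma)w_0+\sigma w_1
=d_1d_2\bigl(\mu_\sigma(\bF_2)-\mu_\sigma(\bF_1)\bigr).
\end{gather*}
We say that $\bF$ is $\sigma$-stable (semistable) if $w_\sigma>0$ ($\ge0$) for
all $F_1$. This is the usual notion, with parabolic weights $0$ and $\sigma$.
The critical weights \eqref{crit} are the zeros in $(0,1)$ of the non-constant
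functions $\sigma\mapsto w_\sigma$ attached to the decompositions $v=v_1+v_2$.

The parabolic bundles of type $v$ form a stack $\cN(v)$. It is a Grassmann
bundle over the stack of vector bundles, so it is smooth and irreducible of
dimension $kl$. The $\sigma$-stable ones have a smooth quasi-projective moduli
space $P_\sigma(r,d,k)$, which is open in the irreducible projective moduli
space of semistable ones (see \cite{Su} or \cite[\S3]{SZ} for a treatment in
every genus).

Besides twisting by line bundles, we use two operations.
\begin{itemize}
\item The dual $\sD\bF=(F^\vee,V^\perp)$ has type $(-r,d,l)$. The operation
$\sD$ exchanges subobjects and quotients and preserves the functions
$w_\sigma$.
\item Let $F\subset F^+\subset F(o)$ be the sheaf with
$F^+/F=V\otimes\cO_X(o)_o$, and let $V^+$ be the image of $F_o\to F^+_o$. The
Hecke modification $\sH\bF=(F^+,V^+)$ has type $(r-k,d,l)$, and $\sH^2$ is the
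twist by $\cO_X(o)$. The subbundles of $F$ and $F^+$ correspond by saturation,
and $v_i$ becomes $(r_i-k_i,d_i,l_i)$. Thus $\sH$ exchanges $w_\sigma$ and
$w_{1-\sigma}$.
\end{itemize}
These operations work in families, so they give isomorphisms
\begin{equation}\label{sym}
P_\sigma(r,d,k)\cong P_\sigma(r+d,d,k)\cong P_\sigma(-r,d,l)\cong
P_{1-\sigma}(r-k,d,l).
\end{equation}
They also match the critical weights. Modulo $d$, the orbit of $(r,k,\sigma)$
under $\sD$ and $\sH$ consists of the triples \eqref{four}.

\subsection{Variation of the weight}

Let $\cE(v_1,v_2)$ be the stack of pairs $(\bF,F_1)$ in which $\bF_1$ and
$\bF_2$ have types $v_1$ and $v_2$.

\begin{lemma}\label{dim}
The stack $\cE(v_1,v_2)$ is smooth and irreducible of dimension $kl-c$, where
\begin{equation}\label{codim}
c=k_1l_2-w_0=(1-\sigma)k_1l_2+\sigma k_2l_1-w_\sigma .
\end{equation}
The same holds if an isomorphism of $\det F$ with a fixed line bundle is added
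to the data. If $0<k<d$ and $w_\sigma\le0$, then $c>0$. In particular
$P_\sigma(r,d,k)$ is non-empty for $0<k<d$ and all $\sigma\in(0,1)$.
\end{lemma}

\begin{proof}
The stack of pairs $(F_1,F_2)$, with or without an isomorphism of
$\det F_1\otimes\det F_2$ with a fixed line bundle, is smooth and irreducible
of dimension $0$. The extensions of $F_2$ by $F_1$ form a vector bundle stack
over it, of relative dimension $-\chi(F_2^\vee\otimes F_1)=w_0$. The subspace
$V$ then moves in a smooth irreducible Schubert stratum of codimension
$k_1l_2$ in the Grassmannian. This proves the first two statements.

Since $d_1,d_2>0$, the equalities $k_1l_2=k_2l_1=0$ imply $k=0$ or $l=0$. This
gives the third statement. The maps $\cE(v_1,v_2)\to\cN(v)$ are representable,
so the images of the countably many $\cE(v_1,v_2)$ with $w_\sigma\le0$ have
positive codimension, and they cannot cover $\cN(v)$.
\end{proof}

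\begin{prop}\label{walls}
Let $0<k<d$ and let $\tau$ be critical. There is a parabolic bundle of type
$(r,d,k)$ which is $\sigma$-stable exactly for $\sigma\in(0,\tau)$, and another
one which is $\sigma$-stable exactly for $\sigma\in(\tau,1)$.
\end{prop}

\begin{proof}
Using $\sH$, it is enough to find the first one. Choose $v=v_1+v_2$ such that
$w$ is non-constant and $w_\tau=0$. We can arrange that both types admit
$\tau$-stable objects. By Lemma \ref{dim}, this can fail only if some $v_i$ has
$k_il_i=0$ and is a proper multiple of a primitive vector $u$. In that case we
use the decomposition $v=u+(v-u)$ instead: the type $u$ has coprime rank and
degree, and Lemma \ref{dim} applies to $v-u$. We order the two types so that
$w_0>0$.

On the irreducible stack $\cE(v_1,v_2)$, the condition that $\bF_1$ and $\bF_2$
be $\tau$-stable is open and non-empty. So is the condition that the bundle $F$
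be semistable. Indeed, if $F_1$ and $F_2$ are semistable, then
$H^1(F_1^\vee\otimes F_2)=0$ because $w_0>0$. Hence the subbundle $F_1$ extends
to every deformation of $F_1\oplus F_2$, and a general deformation is
semistable.

Take a point which satisfies both conditions. Then $\bF$ is $\tau$-semistable,
with stable factors $\bF_1$ and $\bF_2$. Any subbundle other than $F_1$ with
$w_\tau=0$ would map isomorphically onto $F_2$. This is impossible, since $F$
is semistable and $F_1,F_2$ have different slopes. Thus $F_1$ has
$w_0>0=w_\tau$, while every other subbundle has $w_0\ge0$ and $w_\tau>0$. The
result follows.
\end{proof}

\begin{cor}\label{equiv}
Let $0<k<d$. Two weights define the same stable parabolic bundles of type
$(r,d,k)$ if and only if they are equivalent. If $\gcd(r,d,k)=1$, then
$P_\sigma(r,d,k)$ is projective if and only if $\sigma$ is not critical.
\end{cor}

\begin{proof}
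For equivalent weights each function $w$ has the same sign at both. For
inequivalent weights, Proposition \ref{walls} gives an object which is stable
for exactly one of them. The variety $P_\sigma$ is projective if and only if
there are no strictly semistable objects. These exist for critical $\sigma$, by
the proof of the proposition. For non-critical $\sigma$, the equality
$w_\sigma=0$ forces $v_1$ to be proportional to $v$, so $\gcd(r,d,k)>1$.
\end{proof}

\section{Preservation of stability}\label{s:stab}

\begin{thm}\label{dict}
Let $r,d,k$ be positive, let $\alpha>0$ satisfy $(r-k)\alpha<d$, and let
$\sigma$ be given by \eqref{weight}. Then $(E,V)\mapsto(\hat E,V)$ defines an
isomorphism
\[
G(\alpha;r,d,k)\cong P_\sigma(r,d,k).
\]
\end{thm}

\begin{proof}
Put $\nu=r/(d+\alpha k)>0$. Then $\sigma=\alpha\nu$ and
$\nu=(r-\sigma k)/d$. Consider the linear form
\[
\vartheta(r',d',k')=r'-\sigma k'-\nu d',
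\]
which vanishes at $(r,d,k)$. On a coherent system of type $(r',d',k')$ its
value is $\nu r'(\nu^{-1}-\mu_\alpha)$. On a parabolic bundle of that type its
value is $d'(-\nu-\mu_\sigma)$. So, on both sides, stability means that
$\vartheta>0$ on proper non-zero subobjects. We use two inequalities.
\begin{enumerate}
\item[(i)] If $(E',V')$ is a non-zero coherent system and all summands of $E'$
have degree $\le0$, then $d'\le0$ and $k'\le r'$. Hence
$\vartheta\ge(1-\sigma)r'>0$.
\item[(ii)] If $(F',V')$ is a non-zero parabolic bundle with $\deg F'\ge0$,
then $r'\le0$. Hence $\vartheta\le-\nu d'<0$.
\end{enumerate}
A quotient of a stable object has $\vartheta\le0$, and a subobject has
$\vartheta\ge0$. By (i), an $\alpha$-stable $(E,V)$ therefore has $E\in\cC_+$.
By (ii), a $\sigma$-stable $(F,V)$ has $F\in\cC_-$.

Now let $E\in\cC_+$ and $F=\hat E$. Call a subbundle of $E$ (respectively of
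$F$) \emph{admissible} if it and its quotient lie in $\cC_+$ (respectively in
$\cC_-$). The admissible subbundles of $E$ and of $F$ correspond under $\cS$.
Corresponding ones define subobjects of the same type, because
$\hat E'_o=H^0(E')$. We claim that stability can be tested on admissible
subbundles.

Given a subbundle $E'\subset E$, write $E'=E'_+\oplus E'_-$, where
$E'_+\in\cC_+$ and the summands of $E'_-$ have degree $\le0$. Then $E'_+$ is
admissible. By (i), $\vartheta(E')>\vartheta(E'_+)$ unless $E'=E'_+$.

Given a subbundle $F'\subset F$, write $F/F'=Q_+\oplus Q_-$, where
$Q_-\in\cC_-$ and the summands of $Q_+$ have degree $\ge0$. The preimage $F''$
of $Q_+$ in $F$ is admissible. By (ii), $\vartheta(F')>\vartheta(F'')$ unless
$F'=F''$.

Since $\vartheta$ vanishes on the zero object and on the whole object, the
claim follows. Thus $(E,V)$ is $\alpha$-stable if and only if $(\hat E,V)$ is
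$\sigma$-stable.

Finally, for a family of bundles in $\cC_+$ the direct image to the base is
locally free, commutes with base change, and equals the restriction of the
transformed family to $o$. A family of either kind of object amounts to a rank
$k$ subbundle of it. The two moduli functors are therefore isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\alpha_a=\sigma/(\nu+a)$ and $\nu+a=(r+ad-\sigma k)/d$. Hence
$\alpha_a$ has weight $\sigma$ for the type $(r+ad,d,k)$. By \eqref{phia} and
Theorem \ref{dict}, $\Phi^0_a$ is the isomorphism
$P_\sigma(r,d,k)\to P_\sigma(r+ad,d,k)$ given by twisting with
$\cO_X(-a\cdot o)$.
\end{proof}

\begin{rem}
The same proof shows that semistability is preserved. If $k\le r$, the weight
runs through all of $(0,1)$. Theorem A then matches all the moduli spaces of
the two types in order, and its first and last cases give the theorem of
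\cite{HT}. If $k>r$, the weight only runs through $(0,r/k)$, and $G_L$ need not
be sent to $G_L$; see Example \ref{example}.
\end{rem}

\section{Isomorphism type of the moduli spaces}\label{s:iso}

Throughout this section $0<k<d$ and $h=\gcd(r,d)$. An open subset is called
\emph{big} if its complement has codimension at least two.

\subsection{Divisors}

Fix a line bundle $N$ of degree $-r$. Let $\cB$ be the stack of bundles $F$ of
rank $d$ with an isomorphism $\det F\cong N$, and let $\cM\to\cB$ be the
Grassmann bundle of subspaces $V\subset F_o$ of dimension $k$. Both stacks are
smooth and irreducible. Let $\cM_\sigma\subset\cM$ be the $\sigma$-stable
locus. It is a $\mu_d$-gerbe over the fibre $Z_\sigma$ of
$\det\colon P_\sigma(r,d,k)\to\Pic^{-r}(X)$ over $N$. The group $J$ acts on
$P_\sigma$ by twisting, and it permutes these fibres transitively. Put
\[
\theta_0=\det R\Gamma(F)^{-1},\qquad
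\theta_1=\theta_0\otimes\det(F_o/V)\cong\det R\Gamma(F^+)^{-1}.
\]
We write Picard groups additively, and for rational $\tau$ we set
$\theta_\tau=(1-\tau)\theta_0+\tau\theta_1\in\Pic(\cM)_\Q$. The operation $\sH$
exchanges $\theta_0$ and $\theta_1$. We need two known results, both valid in
every genus.
\begin{enumerate}
\item[(a)] Regular functions on $\cB$ are constant, and $\Pic\cB=\Z\theta_0$
\cite[\S4.2]{BH}. Hence $\Pic\cM=\Z\theta_0\oplus\Z\theta_1$, and a non-zero
effective divisor on $\cB$ or $\cM$ has non-zero class.
\item[(b)] For rational $\sigma\in(0,1)$, a positive multiple of
$\theta_\sigma$ descends to an ample line bundle on $Z_\sigma$. This is the
ampleness of the parabolic theta bundle \cite{Su}, \cite[\S3]{SZ}.
\end{enumerate}

The next lemma is a form of the Hilbert-Mumford criterion.

\begin{lemma}\label{rees}
If a section on $\cM$ of a positive multiple of $\theta_\tau$ does not vanish
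at $\bF$, then $w_\tau\ge0$ for every subbundle $F_1$ of $F$.
\end{lemma}

\begin{proof}
Let $V_1=V\cap F_{1,o}$, and consider the family over $\mathbb A^1$ given by
\[
\mathcal F=t^{d_1}F[t]+t^{-d_2}F_1[t]\subset F[t,t^{-1}],\qquad
\mathcal V=t^{d_1}V[t]+t^{-d_2}V_1[t].
\]
It is an extension of $t^{d_1}\bF_2[t]$ by $t^{-d_2}\bF_1[t]$, so its
determinant is constant. We get a map $f\colon\mathbb A^1\to\cM$ which is
constant, equal to $\bF$, for $t\ne0$. Since $\chi(F_i)=-r_i$, we have
\[
\det R\Gamma(\mathcal F)=t^{w_0}\det R\Gamma(F)[t],\qquad
\det\mathcal V=t^{w_1-w_0}\det V[t].
\]
Thus $f^*\theta_i=t^{-w_i}\,\theta_i|_{\bF}[t]$. A section of $n\theta_\tau$
pulls back to its constant value at $\bF$. If that value is non-zero, then
$1\in t^{-nw_\tau}\C[t]$, so $w_\tau\ge0$.
\end{proof}

As in the proof of Lemma \ref{dim}, the pairs $F_1\subset F$ with given
$(r_1,d_1)$ form an irreducible stack of dimension $w_0=r_1d-rd_1$, whereas
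$\dim\cB=0$. If $h>1$, then $w_0\neq-1$, so the semistable locus of $\cB$ is
big.

If $h=1$, the semistable locus is a single point, and the equation $w_0=-1$ has
a unique solution. It has $d_1=s$, where
\[
0<s<d,\qquad rs\equiv1\pmod d .
\]
For a general such pair, $F_1\subset F$ is the Harder-Narasimhan filtration of
$F$. Hence $\cB$ contains exactly one prime divisor. We denote its preimage in
$\cM$ by $\Delta_0$, and we put
\[
n_0=\min\{ks,\ l(d-s)\}.
\]
The number $n_0$ is unchanged by $\sD$, which exchanges $(k,s)$ and $(l,d-s)$.
When $\gcd(r-k,d)=1$, we obtain through $\sH$ a divisor $\Delta_1\subset\cM$
and an integer $n_1$ in the same way. The class of $\Delta_i$ is a non-zero
multiple of $\theta_i$.

We call a prime divisor of $\cM$ \emph{lost} if it does not meet $\cM_\sigma$.

\begin{lemma}\label{lost}
\begin{enumerate}
\item If $(d,k)=(4,2)$ and $r$ is even, at most one divisor is lost. In all
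other cases the lost divisors are $\Delta_0$, if it exists and
$\sigma\le1/n_0$, and $\Delta_1$, if it exists and $1-\sigma\le1/n_1$.
\item If $h=1$, there is no critical weight in $(0,1/n_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The general point of a lost divisor lies in the image of some
$\cE(v_1,v_2)$ with $w_\sigma\le0$. By Lemma \ref{dim} we have $c=1$, and
$(1-\sigma)k_1l_2+\sigma k_2l_1\le1$.

Suppose that $k_1l_2=0$. Then $w_0=-1$, so the divisor is $\Delta_0$ and
$d_1=s$. The condition $k_1l_2=0$ says that $V$ is in general position with
respect to $F_{1,o}$, and then $k_2l_1=n_0$. So \eqref{codim} gives
$w_\sigma=\sigma n_0-1$, whence $\sigma\le1/n_0$. Conversely, the same formula
applies at the general point of $\Delta_0$, which is therefore lost when
$\sigma\le1/n_0$.

The case $k_2l_1=0$ follows by applying $\sH$. In the remaining case
$k_1=k_2=l_1=l_2=1$ and $w_0=0$. Then $(d,k)=(4,2)$ and $r=2r_1$ is even.
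Neither $\Delta_0$ nor $\Delta_1$ exists, and the divisor is unique because
$\cE(v_1,v_2)$ is irreducible.

2. Let $\tau$ be critical, and order the corresponding decomposition so that
$w_0=-b<0$. Then $\tau=b/(k_2l_1-k_1l_2)$ and $rd_1\equiv b\pmod d$. Hence
$d_1\equiv bs$ and $d_2\equiv b(d-s)$ modulo $d$. Since $0<d_i<d$, this gives
$d_1\le bs$ and $d_2\le b(d-s)$. Therefore
$k_2l_1\le\min\{kd_1,ld_2\}\le bn_0$, and $\tau\ge1/n_0$.
\end{proof}

Pull-back identifies $\Pic Z_\sigma$ with the subgroup of $\Pic\cM_\sigma$ on
which $\mu_d$ acts trivially. So $\Pic Z_\sigma$ is finitely generated, and by
(a) and Lemma \ref{lost} its rank is
\begin{equation}\label{rho}
\rho=2-\#\{\text{lost divisors}\}.
\end{equation}

\subsection{The action of the Jacobian}

For $F$ as in \eqref{general}, put $n=d/h$ and $T=\Aut(F)/\C^*$, a torus of
dimension $h-1$. For $L\in J[n]$, let $\psi_L\in GL(F_o)$ be the direct sum of
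the maps $\psi_L$ for the $A_i$. It commutes with $\Aut F$, and
$(F,V)\otimes L\cong(F,\psi_LV)$. The commutator of $\psi_L$ and $\psi_M$ is
the scalar $e_{A_1}(L,M)$, since all the $e_{A_i}$ coincide.

\begin{lemma}\label{faithful}
The action of $J$ on $P_\sigma(r,d,k)$ is faithful.
\end{lemma}

\begin{proof}
Suppose that $L$ acts trivially, and let $(F,V)$ be general. Translation by
$L^n$ preserves the general set $\{\det A_1,\dots,\det A_h\}$, so $L\in J[n]$.
Then $\psi_L$ preserves the general $T$-orbit in $\Gr(k,F_o)$. Choose
$\gamma\in\Aut(F)\,\psi_L$ with $\gamma V=V$. This element fixes the orbit $TV$
pointwise. It also acts trivially on the normal space to the orbit at $V$,
because it preserves the nearby orbits. So $\gamma$ acts unipotently on the
tangent space $\Hom(V,F_o/V)$, and hence has a single eigenvalue on $F_o$.
Therefore $\psi_L$ has non-zero trace on $A_{1,o}$, and $L$ is trivial by Lemma
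\ref{comm}.
\end{proof}

\begin{prop}\label{jac}
Let $P=P_\sigma(r,d,k)$ and $P'=P_{\sigma'}(r',d',k')$ be moduli spaces on $X$
and $X'$, with $0<k<d$ and $0<k'<d'$, and let $\phi\colon P\to P'$ be an
isomorphism. Then $\phi$ maps fibres of the determinant onto fibres, and it is
equivariant for an isomorphism $J\cong J'$. Moreover $d'=d$ and
$k'\in\{k,d-k\}$.
\end{prop}

\begin{proof}
A fibre $Z$ of the determinant is smooth and irreducible, and $\Pic Z$ is
finitely generated. So a smooth compactification of $Z$ has trivial Picard
variety, and every morphism from $Z$ to an elliptic curve is constant. This
proves the first statement. We use $\phi$ to identify $P$ with $P'$, and also
the two base curves. Then $J$ and $J'$ both act on $P$. They act on the base by
translations, with kernels $J[d]$ and $J'[d']$.

The morphism $J\times(J'\times P)\to P$ given by $(j,j',x)\mapsto jj'j^{-1}x$
contracts $J\times\{(0,x)\}$. By the rigidity lemma \cite[\S4]{Mum}, it is
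independent of $j$. So the two actions commute. Let $K$ be the identity
component of the kernel of the action of $J\times J'$ on the base. It is an
elliptic curve which surjects onto $J$ and onto $J'$.

We claim that $K$ acts trivially on each fibre $Z$. Let $M$ be an ample line
bundle on $Z$. Since $\Pic Z$ is countable, infinitely many elements of $K$ fix
the class of $M$. The pull-back of $M$ by an orbit map $K\to Z$ is thus
invariant under infinitely many translations, so it has degree zero. The orbit
map is therefore constant, as claimed.

By Lemma \ref{faithful}, both projections of $K$ are then injective. So $J$ and
$J'$ have the same image in $\Aut P$, which gives the equivariance. Comparing
the kernels of their actions on the base, we get $d=d'$. Comparing dimensions,
we get $k'\in\{k,d-k\}$.
\end{proof}

The next result recovers the rank of the coherent systems modulo $d$. Its proof
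uses universal torsors in the sense of Colliot-Th\'el\`ene and Sansuc
\cite{CS1}.

\begin{prop}\label{fibre}
Let $F,F'$ be bundles on $X$ of the form \eqref{general}, of rank $d$ and
degrees $-r,-r'$, with the same $h$. Let $U\subset\Gr(k,F_o)$ be a big open
subset, invariant under $T$ and the $\psi_L$, which is a $T$-torsor over a
variety $Q$. Let $U'\subset\Gr(k',F'_o)$ and $Q'$ be similar data for $F'$. If
there is a $J[n]$-equivariant isomorphism $f\colon Q\to Q'$, then either
\[
k'=k,\quad r'\equiv r\pmod d,\qquad\text{or}\qquad
k'=d-k,\quad r'\equiv-r\pmod d .
\]
\end{prop}

\begin{proof}
Let $C\subset\bigwedge^kF_o$ be the affine cone over the Grassmannian, and let
$\tilde U\subset C$ be the preimage of $U$. The image $S$ of $\Aut F$ in
$GL(\bigwedge^kF_o)$ is a torus containing the homotheties, and $\tilde U\to Q$
is an $S$-torsor. The cone $C$ is factorial and has only constant units, and
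$\tilde U$ is big in $C$. So $\tilde U$ has trivial Picard group and only
constant units. It follows that the map $\Hom(S,\C^*)\to\Pic Q$ which
classifies the torsor is an isomorphism. The same holds for $Q'$.

Hence $f$ lifts to an isomorphism $\tilde f\colon\tilde U\to\tilde U'$, which
is equivariant for an isomorphism $S\cong S'$. The maps
$\tilde f\psi_L\tilde f^{-1}$ and $\psi'_L$ are automorphisms of $\tilde U'$
which commute with $S'$ and cover the same automorphism of $Q'$. They differ by
a morphism $Q'\to S'$, which is constant. Thus
\begin{equation}\label{conj}
\tilde f\,\psi_L\,\tilde f^{-1}\in S'\psi'_L\qquad\text{for all }L\in J[n].
\end{equation}

Since the cones are normal and affine, $\tilde f$ extends to an isomorphism
$C\to C'$. It preserves the vertices, which are the only fixed points of $S$
and $S'$. Its differential at the vertex is a linear isomorphism
$\bigwedge^kF_o\to\bigwedge^{k'}F'_o$ which carries the tangent cone $C$ onto
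$C'$ and still satisfies \eqref{conj}. We obtain an isomorphism
$\Gr(k,F_o)\to\Gr(k',F'_o)$ which conjugates $\psi_L$ into $T'\psi'_L$.

By Chow's theorem \cite{Ch}, an isomorphism of Grassmannians is induced either
by a linear isomorphism $F_o\to F'_o$, with $k'=k$, or by a linear isomorphism
$F_o^\vee\to F'_o$, with $k'=d-k$. The commutator of $\psi'_L$ and $\psi'_M$
does not change when they are multiplied by elements of $\Aut F'$. So
$e_{A'_1}=e_{A_1}$ in the first case, and $e_{A_1'}=e_{A_1^\vee}$ in the
second. Lemma \ref{comm} gives $r'/h\equiv\pm r/h\pmod n$, with the required
sign.
\end{proof}

\subsection{The classification}

By Theorem \ref{dict}, Theorem B is a consequence of the following statement,
in which $r$ and $r'$ are arbitrary integers.

\begin{thm}\label{class}
Let $P$ and $P'$ be as in Proposition \ref{jac}. Then $P\cong P'$ if and only
if $X\cong X'$, $d=d'$, and one of the triples \eqref{four} agrees with
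$(r',k',\sigma')$, the first entries being compared modulo $d$ and the last
ones up to equivalence.
\end{thm}

\begin{proof}
Sufficiency follows from \eqref{sym} and Corollary \ref{equiv}.

Conversely, let $\phi\colon P\to P'$ be an isomorphism. Critical weights are
rational, so we may take $\sigma$ and $\sigma'$ rational. By Proposition
\ref{jac}, we may assume that $X=X'$, $d=d'$, $k'\in\{k,d-k\}$, and that $\phi$
is $J$-equivariant. It restricts to an isomorphism $Z\to Z'$ between fibres of
the determinant, so the number $\rho$ of \eqref{rho} is the same on both sides.
We are free to apply twists, $\sH$ and $\sD$ to either side. Twists and $\sH$
commute with the action of $J$, and we apply $\sD$ only when equivariance is no
longer needed.

\medskip\noindent\emph{Case 1: $(d,k)=(4,2)$.}
For $r=0$ the numbers \eqref{crit} are $2r_1/(k_1-l_1)$ with $|k_1-l_1|\le2$,
and none of them lies in $(0,1)$. Since $\sH$ exchanges $r\equiv0$ and
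$r\equiv2$, the moduli spaces with $r$ even form a single class under our
operations and equivalence of weights. They have $\rho\ge1$, by Lemma
\ref{lost}. They are not projective, because a direct sum of two stable objects
of type $(r/2,2,1)$ is strictly semistable.

For $r$ odd we have $n_0=n_1=2$. By Lemma \ref{lost} and $\sH$, no weight other
than $1/2$ is critical, and there are two classes. The class with
$\sigma\neq1/2$ is projective and has $\rho=1$. The class with $\sigma=1/2$ has
$\rho=0$. Thus the three classes are pairwise non-isomorphic.

From now on $(d,k)\neq(4,2)$.

\medskip\noindent\emph{Case 2: $\rho=0$.}
Both $\Delta_0$ and $\Delta_1$ exist and are lost, so
$1-1/n_1\le\sigma\le1/n_0$. Applying $\sD$ if necessary, we assume that
$n_0=ks$. If $n_0=1$, then $r\equiv1=k\pmod d$, which contradicts
$\gcd(r-k,d)=1$. So $n_0\ge2$, and by symmetry $n_1\ge2$. Hence $\sigma=1/2$
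and $ks=2$. This leaves two possibilities:
\[
k=1,\ \ 2r\equiv1\pmod d,\qquad\text{or}\qquad k=2,\ \ r\equiv1\pmod d .
\]
We normalize $P'$ in the same way. If $k=k'$, then $r\equiv r'$. Otherwise
$d=k+k'=3$, and the two possibilities are exchanged by $\sD$.

\medskip\noindent\emph{Case 3: $\rho=1$.}
Applying $\sH$ where necessary, we assume that $\Delta_0$ is the only lost
divisor on both sides. In particular $h=h'=1$. Let $F$ be the stable bundle
with determinant $N$. The pairs $(F,V)$ which are $\sigma$-stable form a
$J[d]$-invariant open set which is big both in $Z$ and in $\Gr(k,F_o)$. The
same holds for $Z'$. So $\phi$ restricts to an equivariant isomorphism between
big open subsets of the two Grassmannians, and Proposition \ref{fibre} applies.

After a twist, and $\sD$ if necessary, we have $(r',k')=(r,k)$. By Lemma
\ref{lost}, both weights lie in $(0,1/n_0]$, where only $1/n_0$ can be
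critical. By Corollary \ref{equiv}, $\sigma$ is critical if and only if
$\sigma'$ is. Therefore they are equivalent.

\medskip\noindent\emph{Case 4: $\rho=2$.}
Now $\cM_\sigma$ is big in $\cM$. So $\Pic Z$ is the lattice of line bundles on
$\cM$ on which $\mu_d$ acts trivially, and their sections on $Z$ and on $\cM$
are the same. The same holds for $Z'$. We proceed in three steps.

\smallskip\emph{The effective cone.}
The class $x\theta_0+y\theta_1$ restricts to $\cO(y)$ on the Grassmannians
which are the fibres of $\cM\to\cB$. If it is effective, then $y\ge0$, and by
symmetry $x\ge0$. On the other hand, $\cB$ has a non-zero effective divisor:
its unique prime divisor if $h=1$, and the closure of the pull-back of a
hyperplane of $\PP^{h-1}$ if $h>1$. So a positive multiple of $\theta_0$ is
effective, and by symmetry so is a positive multiple of $\theta_1$. The
effective cone of $Z$ is thus spanned by $\theta_0$ and $\theta_1$. Applying
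$\sH$ to $P'$ if necessary, we assume that $\phi^*$ sends the ray of
$\theta'_i$ to the ray of $\theta_i$, for $i=0,1$.

\smallskip\emph{The type.}
Sections of multiples of $\theta_0$ are pulled back from $\cB$. Let
$Z^\circ\subset Z$ be the open set where the bundle $F$ is semistable, and let
$\pi\colon Z^\circ\to\PP^{h-1}$ be the map which forgets $V$.

If $h=1$, then $Z\cap\Delta_0$ is the only prime divisor of $Z$ whose class
lies on the ray of $\theta_0$, and $Z^\circ$ is big in its complement. If
$h>1$, the semistable locus is big in $\cB$ and has $\PP^{h-1}$ as its GIT
quotient. Then $Z^\circ$ is big in $Z$, the class $\pi^*\cO(1)$ lies on the ray
of $\theta_0$, and its ring of sections is the homogeneous coordinate ring of
$\PP^{h-1}$.

In both cases $\theta_0$ has Iitaka dimension $h-1$, so $h=h'$. In both cases,
too, the set $W=Z^\circ\cap\phi^{-1}(Z'^\circ)$ is big in $Z^\circ$, its image
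$\phi(W)$ is big in $Z'^\circ$, and $\phi$ maps general fibres of $\pi|_W$ onto
general fibres of $\pi'|_{\phi(W)}$.

A general point of $\PP^{h-1}$ represents a single bundle $F$, of the form
\eqref{general}. The fibre of $\pi|_W$ over it is $U/T$, where
$U\subset\Gr(k,F_o)$ is the set of $V$ with $(F,V)\in W$. The torus acts freely
on $U$, because stable objects are simple. The set $U$ is big, because $W$
defines a big open subset of the part of $\cM$ where the bundle is semistable,
and the fibre is general. The group $J[n]$ preserves $W$ and this fibre.
Proposition \ref{fibre} now applies. After a twist, and $\sD$ if necessary, we
have $(r',k')=(r,k)$ and $N'=N$. These operations come from isomorphisms
between the stacks $\cB$. So they preserve the ray of $\theta_0$, and hence
also the other extremal ray of the effective cone.

\smallskip\emph{The weight.}
Now $\Pic Z$ and $\Pic Z'$ are the same lattice of rank two, and $\phi^*$ is an
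automorphism of it which fixes two independent rays. Thus $\phi^*$ is the
identity. By (b), $\theta_\sigma$ is ample on $Z$. Ampleness is an open
condition in $\Pic(Z)_\Q$, so $\theta_\tau$ is ample on $Z$, and hence on $Z'$,
for all rational $\tau$ near $\sigma$.

Let $\bF\in Z'$. For each such $\tau$, some section of a positive multiple of
$\theta_\tau$ does not vanish at $\bF$, and this section extends to $\cM$. By
Lemma \ref{rees}, every subbundle of $F$ has $w_\tau\ge0$ for all $\tau$ near
$\sigma$. The affine function $w$ is not identically zero, because
$w_{\sigma'}>0$. Therefore $w_\sigma>0$, and $\bF$ is $\sigma$-stable. By
symmetry, and by twisting with $J$, the weights $\sigma$ and $\sigma'$ define
the same stable objects. They are equivalent by Corollary \ref{equiv}.
\end{proof}

\begin{ex}\label{example}
For $(r,d,k)=(1,5,3)$ the weight runs through $(0,1/3)$, whereas $G_L(6,5,3)$
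has weight close to $1$. The weight $1/3$ is critical: take
$(r_1,d_1,k_1)=(0,1,0)$ in \eqref{crit}. The only other triple in \eqref{four}
with second entry $3$ has first entry $2\not\equiv6\pmod5$. Hence
$G_L(1,5,3)\not\cong G_L(6,5,3)$. So the restriction on $k$ in the theorem of
\cite{HT} can be relaxed to $k\le r$, but it cannot be removed.
\end{ex}

\section{Birational type of the moduli spaces}\label{s:bir}

We keep the assumption $0<k<d$. Since $\cN(r,d,k)$ is irreducible, the
birational type of $P_\sigma(r,d,k)$ does not depend on $\sigma$. We denote it
by $[r,d,k]$. The following lemma extends \cite[Proposition 4.2]{LN2}, which
treats the case $k=1$.

\begin{lemma}\label{model}
Let $h=\gcd(r,d)$. The function field of $P_\sigma(r,d,k)$ is isomorphic to the
field of $\Gamma_h$-invariant rational functions on
$X^h\times\Gr(k,\C^h\otimes\C^{d/h})$. In particular $[r,d,k]$ depends on $r$
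only through $h$.
\end{lemma}

\begin{proof}
Let $(A_x)_{x\in X}$ be a universal family of stable bundles of rank $d/h$ and
degree $-r/h$. Trivialize the bundle $x\mapsto A_{x,o}$ over a dense open
subset of $X$. Then
\[
(x_1,\dots,x_h,V)\longmapsto(A_{x_1}\oplus\dots\oplus A_{x_h},V)
\]
is a dominant rational map to $P_\sigma(r,d,k)$, by \eqref{general}. Its
general fibres are the orbits of $\Gamma_h$. In characteristic zero this
identifies the function field of the target with the field of invariants.
\end{proof}

\begin{prop}\label{gcd}
If $m=\gcd(r,d,k)$, then $[r,d,k]=[m,d,k]$.
\end{prop}

\begin{proof}
Lemma \ref{model} gives $[r,d,k]=[-r,d,k]$, and the operation $\sD\sH$ gives
$[-r,d,k]=[k+r,d,k]$. Hence $[r,d,k]=[r+jk,d,k]$ for every $j$. Let $j$ be the
product of the primes which divide $d/m$ and do not divide $r/m$. Then
$\gcd(r+jk,d)=m$, and we apply Lemma \ref{model} again.
\end{proof}

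\begin{proof}[Proof of Theorem C]
By Theorem \ref{dict}, Proposition \ref{gcd} and Lemma \ref{model}, we must
study the action of $\Gamma_m$ on $X^m\times\Gr(k,\C^m\otimes\C^{d/m})$. Write
\[
\C^m\otimes\C^{d/m}=(\C^m)^{\oplus k/m}\oplus(\C^m)^{\oplus l/m}.
\]
The graphs of linear maps from the first summand to the second form an
invariant open subset of the Grassmannian. It is a product of $kl/m^2$ copies
of $\Mat_m$, on which $\Gamma_m$ acts by conjugation. The group $\Gamma_m/\C^*$
acts generically freely on $X^m\times\Mat_m$. The no-name lemma \cite{CS2}
states that, for a generically free action on a variety, the field of
invariants of its product with a representation is purely transcendental over
the field of invariants of the variety. This gives the first assertion.

Let $m\le3$, and put $K=\C(\Sym^mX)$. Since $\Sym^mX$ is a projective bundle
over $X$, it is enough to show that $\C(Y_m)$ is purely transcendental over
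$K$. This is clear for $m=1$. For $m=2,3$ we follow the classical computation
for generic matrices \cite{Fo}. We first take invariants of the diagonal torus,
and then use Galois descent for the extension $\C(X^m)/K$, whose group is the
symmetric group $\mathfrak S_m$.

For $m=2$ the torus invariants of a matrix $(x_{ij})$ are generated by
$x_{11}$, $x_{22}$ and $x_{12}x_{21}$, which $\mathfrak S_2$ permutes. So
$\C(Y_2)$ is the function field of a three-dimensional vector space over $K$.

For $m=3$ they are generated by the three $x_{ii}$, the three products
$u_{ij}=x_{ij}x_{ji}$, and $z_+=x_{12}x_{23}x_{31}$, $z_-=x_{21}x_{32}x_{13}$.
The only relation is
\[
z_+z_-=u_{12}u_{13}u_{23}.
\]
The group $\mathfrak S_3$ permutes these eight generators. So $\C(Y_3)$ is the
function field of a geometrically irreducible cubic hypersurface in an
eight-dimensional vector space over $K$, with a point of multiplicity two at
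the origin. Projection from the origin shows that it is rational over $K$.

Finally, the determinants of $E$ and $\hat E$ determine each other, so the
moduli spaces of coherent systems with fixed determinant are the varieties
$Z_\sigma$. Neither $Z_\sigma$ nor a projective space has a non-constant
rational map to $X$. A birational map from $P_\sigma$ to $X\times\PP^{kl}$
therefore sends a general fibre of the determinant birationally to $\PP^{kl}$.
As all these fibres are isomorphic, they are all rational.
\end{proof}

\begin{rem}\label{open}
For given $d$ and $k$, Theorem C bounds the number of birational types by the
number of divisors of $\gcd(d,k)$, in place of the bound $d$ of \cite{HT}. If
$X$ is replaced by the affine line in the definition of $Y_m$, one obtains the
field of invariants of two $m\times m$ matrices under simultaneous conjugation.
The rationality of that field for all $m$ is a long-standing open problem. The
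analogous question, whether $Y_m$ is birational to $X\times\PP^{m^2}$ for
$m\ge4$, is not answered here.
\end{rem}

\end{document}
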